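\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\e{{\rm e}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\conv{\operatorname{conv}}
\def\diam{\operatorname{diam}}
\def\pr{\noindent{\it Proof. }}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title{Entire functions that share a finite set with their derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every finite set $S\subset\C$ with at least two elements we find all transcendental entire functions $f$ such that $f$ and $f'$ share $S$, ignoring multiplicities. This extends a theorem of Chang, Fang and Zalcman, in which $S$ has three elements and multiplicities are counted. More generally, we show that $f^{-1}(A)=(f')^{-1}(B)$ for two such sets forces $f=C_1\e^{\lambda z}+C_2\e^{-\lambda z}+c$.
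\end{abstract}

\section{Introduction}

Let $S\subset\C$ be a finite set. Two entire functions $f$ and $g$ share $S$ IM (ignoring multiplicities) if $f^{-1}(S)=g^{-1}(S)$. They share $S$ CM (counting multiplicities) if, in addition, they have the same multiplicity at each point of this preimage. At such a point $f$ and $g$ may take different elements of $S$, so sharing a set is much weaker than sharing each of its elements. Under the stronger assumption the case $g=f'$ was settled by Mues and Steinmetz.

\medskip\noindent
{\bf Theorem A.} \cite{MuSt} {\it A nonconstant entire function $f$ that shares each of two distinct finite values IM with $f'$ satisfies $f\equiv f'$.}

\medskip
Li and Yang \cite{LiYa} listed the entire functions that share a set of two elements CM with their derivative. Sets of two elements were studied further by means of normal families in \cite{LuXu} and \cite{Li}. Fang and Zalcman \cite{FaZa} found sets of three elements for which sharing CM implies $f\equiv f'$, and in 2007 all sets of this size were treated.

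\medskip\noindent
{\bf Theorem B.} \cite[Theorem 1]{CFZ} {\it Suppose that a nonconstant entire function $f$ shares a three-element set $\{a,b,c\}$ CM with $f'$. Then, with a constant $C\neq0$, one of the following holds:
\begin{itemize}
\item[(i)] $f=C\e^z$;
\item[(ii)] $f=C\e^{-z}+\frac23(a+b+c)$, and one of $a,b,c$ is the mean of the other two;
\item[(iii)] $f=C\e^{\frac{-1\pm i\sqrt3}{2}z}+\frac{3\pm i\sqrt3}{6}(a+b+c)$, and $a,b,c$ form an equilateral triangle.
\end{itemize}}

The example $f=\sin z$, $S=\{-1,0,1\}$ from \cite{CFZ} shows that this list is incomplete if multiplicities are ignored. Theorem B has recently been carried over to several variables \cite{MBP}, again for three elements and CM. Two questions remain: what happens for larger sets, and what happens without the assumption on multiplicities? Our main result answers both. We write $S^2=\{a^2:a\in S\}$, and we denote by $\sigma$ and $\tau$ the arithmetic means of the sets $S$ and $S^2$.

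\begin{theo}\label{main} {\rm (Main Theorem)}\\
Let $S\subset\C$ be a finite set with at least two elements. A transcendental entire function $f$ shares $S$ IM with $f'$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $f=C\e^{\lambda z}+(1-\lambda^{-1})\sigma$, where $C\neq0$ and $\lambda(S-\sigma)=S-\sigma$.
\item[(ii)] $f=C_1\e^{\lambda z}+C_2\e^{-\lambda z}$, where $\lambda\neq0$, $S=-S$,
$$\lambda^2(S^2-\tau)=S^2-\tau\quad\text{and}\quad 4C_1C_2=(1-\lambda^{-2})\tau\neq0.$$
\end{itemize}
The set $S$ is then shared CM, except in case (ii) with $0\in S$.
\end{theo}

So for transcendental $f$, sharing $S$ forces $f\equiv f'$ exactly when $S$ has no rotational symmetry. From four elements on, case (ii) occurs even with CM: if $ab\neq0$ and $a^2\neq\pm b^2$, then $\sqrt{a^2+b^2}\,\cos z$ shares $\{\pm a,\pm b\}$ CM with its derivative.

We deduce Theorem \ref{main} from a more general statement, in which the sets for $f$ and $f'$ are unrelated and may have different sizes.

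\begin{theo}\label{twosets}
Let $A,B\subset\C$ be finite sets with at least two elements each. If $f$ is a transcendental entire function with $f^{-1}(A)=(f')^{-1}(B)$, then
\begin{equation}\label{form}
f(z)=C_1\e^{\lambda z}+C_2\e^{-\lambda z}+c
\end{equation}
with constants $C_1,C_2,c$ and $\lambda\neq0$.
\end{theo}

The function $\cos(\e^z)$ with $A=\{\pm1\}$ and $B=\{0\}$ shows that $B$ cannot be a single point. Polynomials have to be excluded, as $z^2$ with $A=\{1,4\}$ and $B=\{\pm2,\pm4\}$ shows. For $A=B$ we can say the following about them.

\begin{prop}\label{poly}
Suppose that a polynomial $f$ of degree $d\ge1$ shares a set $S$ of $n\ge2$ elements IM with $f'$. Then $0\in S$, and $S$ is not shared CM. If $S=\{0,b\}$, the solutions are exactly $f=bw^2(3+2w)$ with $w=\frac29(z-z_0)$. If $n\ge3$, then $n+1\le d\le n^2+n+1$.
\end{prop}

Thus Theorem \ref{main} lists all nonconstant entire solutions if $S$ is shared CM or if $0\notin S$. We do not decide whether polynomial solutions of the IM problem exist when $0\in S$ and $n\ge3$.

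Here is an outline of the proof. Sections \ref{secnormal} and \ref{secperiodic} use a technique that Sauer and Schweizer \cite{SaSc} applied to partially shared values. Normality bounds the spherical derivative, an auxiliary function is then constant, and the resulting differential equation makes $f$ periodic and rational in an exponential. In our problem this breaks down when $|A|=|B|$ and $f$ has a certain finite asymptotic value, because the auxiliary function may then grow exponentially.

That case is the main difficulty. In Section \ref{sectracts} we show that, on a large scale, $f$ tends to $\infty$ in one half-plane and to its asymptotic value in the other. This allows us to count how often the pair $(f,f')$ takes each value in $A\times B$, and to compute moments of these frequencies. In Section \ref{secend} the first moments force $A$ and $B$ onto lines, and the second moments give a contradiction. For polynomials, averaging over fibres was applied to preimages of compact sets in \cite{OPZ} and \cite{Pa}.

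We use the standard notation and results of Nevanlinna theory \cite{Ha1}. The letter $K$ denotes positive constants which may depend on $f$, $A$ and $B$ and may change from line to line.

\section{A sharing problem}

\begin{defi}\rm
A transcendental entire function $f$ solves the problem (S) if there are finite sets $A$ and $B$ with $p=|A|\ge2$ and $q=|B|\ge2$ such that
\begin{equation}
E:=f^{-1}(A)=(f')^{-1}(B).\tag{S}
\end{equation}
\end{defi}

Both (S) and the form (\ref{form}) are preserved when $f(z)$ is replaced by $\alpha f(\beta z)+\gamma$ with $\alpha\beta\neq0$. The sets then become $\alpha A+\gamma$ and $\alpha\beta B$.

Put $P(x)=\prod_{a\in A}(x-a)$ and $Q(y)=\prod_{b\in B}(y-b)$. If $z\in E$ with $f(z)=a$ and $f'(z)=b$, let $\mu(z)$ and $\nu(z)$ be the orders of the zeros of $f-a$ and $f'-b$ at $z$. Then
\begin{equation}\label{mult}
\mu=1\quad\text{if } b\neq0,\qquad \mu=\nu+1\quad\text{if } b=0.
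\end{equation}
We need four auxiliary functions, of a kind that goes back to \cite{MuSt}:
$$\varphi=\frac{Q(f')}{P(f)},\qquad F_1=f'\varphi,\qquad F_2=\frac{f''}{\varphi},\qquad\Theta=\frac{f''}{f'\varphi}.$$
None of them vanishes identically.

\begin{lemma}\label{aux}
Let $f$ solve (S). Then $F_1$ and $F_2$ are entire. If $0\notin B$, then $\varphi$ is entire, and if $0\in B$, then $\Theta$ is entire. At a point of $E$ with $f=a$ and $f'=b$ we have
\begin{equation}\label{theta}
\Theta=\frac{\nu P'(a)}{\mu Q'(b)}.
\end{equation}
\end{lemma}

\pr Outside $E$ the function $\varphi$ has neither zeros nor poles, and if $0\in B$, then $f'$ has no zeros there. At a point of $E$ the functions $\varphi$, $f'$, $f''$ have the orders $\nu-\mu$, $\mu-1$, $\nu-1$. Finally, $\Theta$ is the quotient of $f''/Q(f')$ and $f'/P(f)$, which have simple poles with residues $\nu/Q'(b)$ and $\mu/P'(a)$. $\square$

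\medskip
One configuration escapes the normality argument below, so we treat it first. We use the following case of the Tumura--Clunie theorem \cite[Theorem 3.9]{Ha1}. Let $\varphi$ be a transcendental entire function and $g=\varphi^n+a_1\varphi^{n-1}+\dots+a_n$ with $T(r,a_j)=S(r,\varphi)$. If $N(r,1/g)=S(r,\varphi)$, then $g=(\varphi+a_1/n)^n$.

\begin{lemma}\label{symmetric}
If $f$ solves (S) with $p=2$ and $B=\{b,-b\}$, then $f$ has the form (\ref{form}).
\end{lemma}

\pr We may assume $A=B=\{\pm1\}$. Differentiating $f'^2-1=\varphi(f^2-1)$ gives
$$\psi:=\frac{\varphi'}{2f'}=\frac{f''-\varphi f}{f^2-1}.$$
This function is entire, since $f'$ and $f^2-1$ have no common zero. If $\psi\equiv0$, then $\varphi$ is a nonzero constant and $f''=\varphi f$, and we are done.

Suppose $\psi\not\equiv0$, and consider the entire functions
$$\Lambda=\psi F_2=\frac12\,\frac{\varphi'}{\varphi}\,\frac{f''}{f'}\not\equiv0$$
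and
$$\Xi=\psi f-\varphi^2+\varphi=\frac{ff''}{f^2-1}-\left(\frac{f'^2}{f^2-1}\right)^2+\left(\frac{f'}{f^2-1}\right)^2.$$
The last expression is a polynomial in $f'/(f\pm1)$ and $f''/(f\pm1)$. So $T(r,\Lambda)+T(r,\Xi)=S(r,f)$ by the lemma on the logarithmic derivative. Put $G=\psi f=\varphi^2-\varphi+\Xi$. From $\varphi\Lambda=\psi f''=\varphi G+G^2-\psi^2$ we get
$$\psi^2=\varphi^4-\varphi^3+2\Xi\varphi^2-(\Xi+\Lambda)\varphi+\Xi^2.$$
Since $f^2=G^2/\psi^2$, we have $T(r,f)=O(T(r,\varphi))+S(r,f)$. Hence $\varphi$ is transcendental, and $\Lambda$ and $\Xi$ are small with respect to $\varphi$. Moreover $N(r,1/\psi)\le N(r,1/\Lambda)=S(r,\varphi)$. Therefore $\psi^2=(\varphi-\frac14)^4$. Comparing coefficients gives $\Xi=\frac3{16}$ and $\Xi^2=\frac1{256}$, a contradiction. $\square$

\section{Normality}\label{secnormal}

For $p\ge3$ the next result is contained in \cite{FaZa}. For two elements compare \cite{LuXu}.

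\begin{theo}\label{normal}
Let $f$ solve (S). Unless $p=2$ and $B=\{b,-b\}$, the spherical derivative $f^\#=|f'|/(1+|f|^2)$ is bounded on $\C$.
\end{theo}

\pr If $f^\#$ is unbounded, Zalcman's lemma \cite{Za} gives points $z_j$ and numbers $\rho_j\to0$ such that $g_j(\zeta)=f(z_j+\rho_j\zeta)$ converges locally uniformly to a nonconstant entire function $g$. Where $g_j\in A$ we have $g_j'\in\rho_jB$. By Hurwitz's theorem every value in $A$ is totally ramified for $g$. The second main theorem shows that $p=2$ and that $g$ takes some $a\in A$ at some point with multiplicity exactly two.

Let $U$ be a small disc around this point and let $j$ be large. In $U$ the function $g_j$ takes the value $a$ exactly twice and omits the other element of $A$. For each $b\in B$ the function $g_j'-\rho_jb$ has a zero in $U$. These $q$ zeros are distinct, and by (S) they are $a$-points of $g_j$. So $B=\{b_1,b_2\}$, both $a$-points are simple, and
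$$\frac1{\rho_j}\left(\frac1{b_1}+\frac1{b_2}\right)=\frac1{2\pi i}\int_{\partial U}\frac{d\zeta}{g_j(\zeta)-a}.$$
The right side has a finite limit. Hence $b_1+b_2=0$. $\square$

\medskip
In view of Lemma \ref{symmetric} we assume, until the proof of Theorem \ref{twosets} is complete, that $f$ solves (S) and that $f^\#$ is bounded.

\begin{defi}\rm
Let $\eta>0$. A {\it tract over $c\in\C$} is a component of $\{|f-c|<\eta\}$ that contains no $c$-point. A {\it tract over $\infty$} is a component of $\{|f|>\eta\}$; in this case we put $c=0$. The {\it potential} of a tract $D$ is the function $u$ that equals $\bigl|\log(|f-c|/\eta)\bigr|$ in $D$ and $0$ elsewhere. It is subharmonic and nonconstant on $\C$, hence unbounded. A tract over $\infty$ is {\it regular} if $|f'/f|$ has a positive lower bound in it.
\end{defi}

The growth estimates in the next lemma are essentially known; see \cite{ClHa} and, for the argument with Harnack's inequality, \cite{Er}.

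\begin{lemma}\label{growth}
\begin{itemize}
\item[(a)] The potential of a tract is Lipschitz continuous. In a tract over $c\in\C$ we have $|f'|+|f''|\le K|f-c|$.
\item[(b)] We have $|f'|+|f''|\le K(1+|f|)$ on $\C$. So $\log(1+|f|)$ is Lipschitz continuous and $f$ is of exponential type.
\item[(c)] Every sequence on which $f\to\infty$ has a subsequence on which $f'/f\to h$ and $f''/f\to h^2$ for some $h\in\C$. We call such an $h$ a slope. If there are only finitely many slopes and one of them is nonzero, then for every large $M$ some component of $\{|f|>M\}$ is regular.
\end{itemize}
\end{lemma}

\pr Let $D$ be a tract with potential $u$. On $\partial D$ we have $|f'/(f-c)|\le K_0$, where $K_0$ depends only on $\sup f^\#$, $c$ and $\eta$. Let $z_0\in D$, let $z_1$ be a nearest boundary point, and put $r=|z_1-z_0|$. Harnack's inequality gives $|\nabla u(z_0)|\le2u(z_0)/r$ and
$$u(z_0+t(z_1-z_0))\ge\frac{1-t}{1+t}\,u(z_0),\qquad 0\le t<1.$$
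Letting $t\to1$ we get $u(z_0)/(2r)\le K_0$. So $|f'/(f-c)|=|\nabla u|\le4K_0$ in $D$.

Applied to all components of $\{|f|>1\}$, this gives the bound for $f'$ in (b). The bound for $f''$ follows by Cauchy's estimate on discs of radius one. In a tract over $c\in\C$ the same argument bounds $f''/(f-c)$ wherever $u>4K_0$. In the rest of the tract $|f-c|$ is bounded below and $f''$ is bounded. This proves (a) and (b).

If $f(z_j)\to\infty$, then the functions $(f'/f)(z_j+z)$ are uniformly bounded on discs whose radii tend to $\infty$. By the theorems of Montel and Liouville a subsequence converges to a constant $h$, and then $f''/f=(f'/f)'+(f'/f)^2\to h^2$. If there are finitely many slopes, choose small disjoint discs around them. For large $M$ the function $f'/f$ maps $\{|f|>M\}$ into their union, and hence each component into a single disc. This proves (c). $\square$

\medskip
For an entire function $g\not\equiv0$ of exponential type with zeros $\zeta_j$, the differentiated Poisson--Jensen formula gives
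\begin{equation}\label{PJ}
\left|\frac{g'(z)}{g(z)}\right|\le K+\sum_{|\zeta_j|<2r}\frac1{|z-\zeta_j|}\qquad(|z|\le r,\ r\ge1),
\end{equation}
and the sum has $O(r)$ terms.

We also need a converse of the estimate in (b). Its proof uses the logarithmic change of variable of Eremenko and Lyubich \cite{ErLy}.

\begin{lemma}\label{proper0}
If $0\in B$, then
\begin{equation}\label{proper}
|f|\le K(1+|f'|)\quad\text{on }\C.
\end{equation}
\end{lemma}

\pr All critical values of $f$ lie in $A$, and by the Denjoy--Carleman--Ahlfors theorem there are only finitely many asymptotic values. Let the disc $|x|<M$ contain $A$ and the finite asymptotic values. Then $f$ is a universal covering from each component $\Omega$ of $\{|f|>M\}$ onto $\{|x|>M\}$. So there is a conformal map $Z$ of the half-plane $\re w>\log M$ onto $\Omega$ with $f(Z(w))=\e^w$. We have $f'(Z(w))=\e^{\ell(w)}$ with $\ell(w)=w-\log Z'(w)$. Bieberbach's inequality gives $|Z''/Z'|\le4/(\re w-\log M)$. Thus $|\ell'-1|\le\frac12$ for $\re w\ge\log M+8$.

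Choose $b\in B\setminus\{0\}$ and put $s=\log M+16$. By (S) the function $\ell$ omits $\log b+2\pi i\Z$. If $\re w_0\ge s$, then by Rouch\'e's theorem the image of $|w-w_0|<8$ under $\ell$ contains the disc of radius $4>\pi$ around $\ell(w_0)$. Hence $\re\ell(w_0)\neq\log|b|$. Since $\re\ell\to+\infty$ on horizontal rays, it follows that $\re\ell>\log|b|$ for $\re w\ge s$.

So $|Z'|\le\e^s/|b|$ on the line $\re w=s$. To the right of this line $Z'$ grows at most polynomially by Koebe's distortion theorem, so the same bound holds there by the Phragm\'en--Lindel\"of principle. As $Z'=(f/f')\circ Z$, we get $|f/f'|\le\e^s/|b|$ wherever $|f|\ge\e^s$. $\square$

\medskip
If $0\notin B$, then $|f'|$ has a positive lower bound on $E$, and $f''$ is bounded within distance one of $E$. So there is a fixed radius such that, on the disc of this radius around any $z_0\in E$, we have $|f'-f'(z_0)|\le\frac12|f'(z_0)|$. We can therefore fix $\eta>0$ such that the discs $|x-a|\le\eta$ with $a\in A$ are disjoint and the following holds:
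\begin{itemize}
\item[(I)] Every component of $\{|f-a|<\eta\}$, $a\in A$, that contains an $a$-point is bounded. On the union of these components $|f'|$ has a positive lower bound.
\end{itemize}

\section{Periodicity}\label{secperiodic}

We single out the following situation, which will be excluded in Sections \ref{sectracts} and \ref{secend}.
\begin{itemize}
\item[(T)] We have $p=q$, and $f$ has a tract over some $c\in\C$. Moreover, either $0\notin B$ and $c\in A$, or $0\in B$ and $c\notin A$.
\end{itemize}

\begin{prop}\label{odes}
If (T) does not hold, then $f$ has a regular tract and satisfies one of the following equations with a constant $\kappa\neq0$:
\begin{align}
f'Q(f')&=\kappa P(f), & q&=p-1,\tag{D1}\\
f''P(f)&=\kappa Q(f'), & q&=p+1,\tag{D2}\\
Q(f')&=\kappa P(f), & q&=p,\tag{D3}\\
f''P(f)&=\kappa f'Q(f'), & q&=p.\tag{D4}
\end{align}
\end{prop}

\pr Put $L=\sum_{b\in B}|f''/(f'-b)|$ and let $M$ be large.

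{\it Case 1: $q<p$.} On $\{|f|>M\}$ the entire function $F_1$ is bounded by Lemma \ref{growth} (b). Elsewhere $|F_1|\le K\sum_a|f'/(f-a)|$. So $m(r,F_1)=O(\log r)$, and $F_1$ is a polynomial. Being bounded on an unbounded set, it is constant. Hence $|f'|^{q+1}$ is comparable to $|f|^p$ where $f$ is large. By Lemma \ref{growth} (b) this forces $q+1=p$, and all components of $\{|f|>M\}$ are regular.

{\it Case 2: $q>p$.} The function $w=(1+|f|)/(1+|f'|)$ has a positive lower bound. We have $|f''/Q(f')|\le K(1+|f'|)^{1-q}L$, and so $|F_2|\le Kw^pL$. We claim that
\begin{equation}\label{F2}
|F_2(z)|\le K(1+|z|)\,w(z)^p .
\end{equation}
If $\dist(z,E)\ge1$, this follows from (\ref{PJ}). Otherwise $w\le K$ on the disc of radius one around $z$. We then estimate $|F_2(z)|$ by its mean over this disc and integrate (\ref{PJ}).

Suppose $F_2$ is transcendental. By a theorem of Lewis, Rossi and Weitsman \cite{LRW} there is a path $\Gamma$ tending to $\infty$ on which $\log|F_2|/\log|z|\to\infty$, and such that $\int_\Gamma|F_2|^{-t}|dz|<\infty$ for every $t>0$. Far out on $\Gamma$ the estimate (\ref{F2}) gives $w\ge|F_2|^{1/(2p)}$. So $|f'|/(1+|f|)\le1/w$ is integrable along $\Gamma$, and $f$ is bounded on $\Gamma$. This contradicts $1+|f|\ge w\to\infty$.

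So $F_2$ is a polynomial. By (\ref{theta}) we have $|F_2|=|f'\Theta|\le K\nu$ on $E$. If $F_2$ were nonconstant, all but finitely many $B$-points of $f'$ would be multiple. Since $q\ge3$, this contradicts the second main theorem. Hence $F_2\equiv\kappa$.

By Wiman--Valiron theory \cite{Ha2} there are points $z_j\to\infty$ of maximum modulus of $f$ and numbers $h_j$ with $|h_j|\ge1/|z_j|$ such that $f^{(k)}(z_j)\sim h_j^kf(z_j)$ for $k=1,2$. It follows that $\kappa\sim h_j^{2-q}f(z_j)^{p+1-q}$. As $f$ is transcendental, we get $q=p+1$ and $h_j^{q-2}\to1/\kappa$. So there is a nonzero slope. By (D2) every slope satisfies $h^2=\kappa h^q$, and Lemma \ref{growth} (c) provides a regular tract.

{\it Case 3: $q=p$ and $0\notin B$.} The entire function $\varphi$ is bounded where $\dist(f,A)\ge\eta$. Since (T) fails, (I) shows that all components of the remaining set are bounded. By the maximum principle $\varphi$ is bounded, hence constant. All components of $\{|f|>M\}$ are then regular.

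{\it Case 4: $q=p$ and $0\in B$.} Here $f$ has finitely many singular values. An asymptotic value $c\in\C\setminus A$ would therefore belong to a logarithmic singularity of $f^{-1}$ and give a tract over $c$. Since (T) fails, all finite singular values lie in $A$. Fix $z_0\in E$. For $z\notin E$ the branch of $f^{-1}$ that sends $f(z)$ to $z$ is univalent in the disc of radius $\dist(f(z),A)$ around $f(z)$, and it omits $z_0$. By Koebe's one-quarter theorem
$$\dist(f(z),A)\le4|f'(z)|\,|z-z_0|.$$
So $|\Theta|\le K(1+|z|)L$ on $\{|f|\le M\}$. On $\{|f|>M\}$ the function $\Theta$ is bounded by Lemmas \ref{growth} and \ref{proper0}. As in Case 1 it is constant. Lemma \ref{proper0} also gives a regular tract. $\square$

\begin{theo}\label{periodic}
If (T) does not hold, then $f$ has the form (\ref{form}).
\end{theo}

\pr Let $\Omega$ be a regular tract. Since $f$ is unbounded in $\Omega$, we may pass to a smaller tract and assume that $|f|$ and $|f'|$ are as large as we please in $\Omega$. In each of the four cases we have a relation
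$$R_2(f')=\kappa R_1(f)\quad\text{in }\Omega,$$
where $R_1$ and $R_2$ are meromorphic at $\infty$ and have the same nonzero order there. For (D1) and (D3) this is the equation itself. For (D2) and (D4) let $R_1$ be the primitive of $1/P(x)$ that vanishes at $\infty$, and let $R_2$ be the corresponding primitive of $y/Q(y)$ or $1/Q(y)$, respectively. Both have a zero of order $p-1$ at $\infty$. The function $R_2(f')-\kappa R_1(f)$ is constant in $\Omega$, and it tends to $0$ as $f\to\infty$.

Now $R_2$ and $\kappa R_1$ are powers, with the same exponent, of functions that have a simple pole at $\infty$. Taking roots, we obtain $f'=G(f)$ in $\Omega$, where $G(x)=\lambda x+O(1)$ is meromorphic at $\infty$ and $\lambda\neq0$. The function
$$H(x)=\exp\left(\lambda\int\frac{dx}{G(x)}\right)$$
is single-valued near $\infty$ and has a simple pole there. In $\Omega$ we have $H(f(z))=C\e^{\lambda z}$. Thus $f(z)=H^{-1}(C\e^{\lambda z})$ near a point $z_0\in\Omega$ at which $f$ is large. By analytic continuation this holds in the half-plane $\re\lambda(z-z_0)>0$. So $f$ has the period $2\pi i/\lambda$.

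Write $f(z)=R(\e^{\lambda z})$ with $R$ holomorphic in $\C\setminus\{0\}$. Since $f$ is of exponential type, $R$ is a Laurent polynomial. Near $\infty$ it equals $H^{-1}$, so it has a simple pole there. Suppose $R$ has a pole of order $k\ge1$ at $0$. Then $f\to\infty$ and $f'/f\to-k\lambda$ as $\re\lambda z\to-\infty$, which gives a second regular tract. The argument above, applied to this tract, shows that $2\pi i/(k\lambda)$ is a period of $f$. So $R(\e^{2\pi i/k}t)=R(t)$, and the coefficient of $t$ shows that $k=1$. $\square$

\section{Two tracts}\label{sectracts}

We use the monotonicity formula of Alt, Caffarelli and Friedman together with its case of equality; see \cite{ACF} and \cite[Section 2.2]{PSU}. In the plane it reads as follows. Let $u,v\ge0$ be continuous subharmonic functions on $\C$ with $uv\equiv0$ and $u(0)=v(0)=0$. Then
$$J(r)=\frac1{r^4}\iint_{|z|<r}|\nabla u|^2\ \iint_{|z|<r}|\nabla v|^2$$
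is nondecreasing. If $J$ is a positive constant, then $u=(\re\lambda z)^+$ and $v=\varepsilon(\re\lambda z)^-$ for some $\lambda\neq0$ and $\varepsilon>0$.

\begin{lemma}\label{blowdown}
Let $u$ and $v$ be the potentials of two disjoint tracts. Every sequence of radii tending to $\infty$ has a subsequence $r_k$ such that, locally uniformly,
$$\frac{u(r_k\zeta)}{r_k}\to(\re\lambda\zeta)^+,\qquad\frac{v(r_k\zeta)}{r_k}\to\varepsilon(\re\lambda\zeta)^-$$
for some $\lambda\neq0$ and $\varepsilon>0$. Moreover, $f$ cannot have three disjoint tracts.
\end{lemma}

\pr The functions $u$ and $v$ are Lipschitz continuous, so moving the origin does not affect the limits. We may thus assume $u(0)=v(0)=0$. Then $J$ is bounded, nondecreasing and eventually positive, so it has a limit $J_\infty>0$.

Along a subsequence the rescaled functions $u_k$ and $v_k$ converge to Lipschitz subharmonic functions $u_\infty,v_\infty\ge0$ with $u_\infty v_\infty=0$. Each of the functions $g=u_k,v_k,u_\infty,v_\infty$ is harmonic where it is positive. So $\Delta(g^2)=2|\nabla g|^2$ in the sense of distributions. Hence the uniformly bounded functions $|\nabla u_k|^2$ and $|\nabla v_k|^2$ converge weakly to $|\nabla u_\infty|^2$ and $|\nabla v_\infty|^2$. For the pair $u_\infty,v_\infty$ we therefore have $J\equiv J_\infty$, and the first assertion follows.

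Suppose there is a third tract $D'$, disjoint from the other two. Apply the first assertion to $D'$ and one of the others, along a subsequence of $r_k$. Then the sets $D'/r_k$ eventually contain a fixed disc. Eventually this disc also meets one of the other two rescaled tracts, a contradiction. $\square$

\medskip
For the rest of this section we assume (T), normalized so that $c=0$. Then $p=q$, and exactly one of the sets $A$ and $B$ contains $0$. Let $D\subset\{|f|<\eta\}$ be a tract over $0$; if $0\notin B$, we take $\eta$ small enough for (I).

Apply Lemma \ref{blowdown} to a tract over $\infty$ and to $D$. Replacing $f(z)$ by $f(z/\lambda)$ and $r_k$ by $|\lambda|r_k$, we may assume $\lambda=1$. Locally uniform convergence of harmonic functions implies convergence of their derivatives. So at the points $r_k\zeta$ we have, locally uniformly in $\zeta$,
\begin{equation}\label{limits}
\begin{aligned}
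f,\ f'\to\infty\quad&\text{and}\quad\frac{f'}{f},\ \frac{f''}{f'},\ \frac{f'''}{f''}\to1&&\text{for }\re\zeta>0,\\
f,\ f'\to0\quad&\text{and}\quad\frac{f'}{f},\ \frac{f''}{f'},\ \frac{f'''}{f''}\to\varepsilon&&\text{for }\re\zeta<0.
\end{aligned}
\end{equation}
Here each quotient arises from the preceding one, say $h$, as $h+h'/h$, and $h'(r_k\zeta)\to0$.

The last part of Lemma \ref{blowdown} has two consequences. First, $\{|f|>M\}$ is connected for large $M$. Second, if $0\notin B$, then (I) applies to every component of $\{|f-a|<\eta\}$, $a\in A$, other than $D$.

\begin{lemma}\label{properT}
The estimate (\ref{proper}) holds.
\end{lemma}

\pr By Lemma \ref{proper0} we may assume $0\notin B$ and $0\in A$. Put $\ell(y)=Q(0)+Q'(0)y$ and
$$U(x,y)=P'(x)\ell(y)-P'(0)Q(y)-\gamma P(x),\qquad\gamma=\frac{P''(0)Q(0)}{P'(0)}.$$
The polynomial $U$ has degree $p$, and it vanishes at $(0,0)$ together with both partial derivatives. Let $V$ be the polynomial of degree less than $p$ with $V(b)=\ell(b)Q'(b)/b$ for all $b\in B$. Consider
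$$\Psi=\frac{\varphi\,U(f,f')-f''V(f')}{P(f)}.$$
Differentiating $Q(f')=\varphi P(f)$ shows that $Q'(b)f''=\varphi P'(a)b$ at a point of $E$ with $f=a$ and $f'=b$. So the numerator of $\Psi$ vanishes on $E$. The zeros of $P(f)$ are simple, and hence $\Psi$ is entire.

Where $\dist(f,A)\ge\eta$, the function $\Psi$ is bounded by Lemma \ref{growth} (b). In $D$ we have $|P(f)|\ge|f|/K$ and $|\varphi|\le K/|f|$, and Lemma \ref{growth} (a) gives $|U(f,f')|\le K|f|^2$ and $|f''|\le K|f|$. So $\Psi$ is bounded in $D$ as well. The rest of the plane consists of bounded components, to which the maximum principle applies. Thus $\Psi$ is constant.

Let $v_0$ be the coefficient of $y^{p-1}$ in $V$. Letting $f\to\infty$ we see that every slope $h$ satisfies
$$h^p\bigl(pQ'(0)h-P'(0)h^p-\gamma\bigr)-v_0h^{p+1}=\Psi.$$
Since $p\ge2$, this equation has degree exactly $2p$. By (\ref{limits}) the number $1$ is a slope. So for large $M$ the connected set $\{|f|>M\}$ is a regular tract by Lemma \ref{growth} (c). $\square$

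\medskip
Fix a smooth function $\chi\ge0$ with compact support in the unit disc and with $\int\chi(it)\,dt=2\pi$. For $a\in A$ and $b\in B$ let $E_{ab}$ be the set where $f=a$ and $f'=b$, and put
$$\mu_{ab}=\lim_{k\to\infty}\frac1{r_k}\sum_{z\in E_{ab}}\chi(z/r_k)\,\mu(z),\qquad
\nu_{ab}=\lim_{k\to\infty}\frac1{r_k}\sum_{z\in E_{ab}}\chi(z/r_k)\,\nu(z).$$
Since $f$ is of exponential type, these limits exist after passing to a subsequence. We write $\varepsilon_x=\varepsilon$ if $x=0$ and $\varepsilon_x=0$ otherwise.

\begin{prop}\label{moments}
We have $\mu_{ab}>0$ if and only if $\nu_{ab}>0$. There are constants $\delta_1,\delta_2,\delta_3$ such that for all $a\in A$
\begin{equation}\label{rows}
\sum_b\mu_{ab}=1-\varepsilon_a,\qquad\sum_b\mu_{ab}\,b=a+\delta_1,
\end{equation}
and for all $b\in B$
\begin{equation}\label{columns}
\sum_a\nu_{ab}=1-\varepsilon_b,\qquad\sum_a\nu_{ab}\,a=b+\delta_2,
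\end{equation}
\begin{equation}\label{second}
\sum_a\nu_{ab}\,a^2=b^2+\delta_3.
\end{equation}
If $0\notin B$, then in addition
\begin{equation}\label{extra}
\varepsilon\le\frac12\qquad\text{and}\qquad\sum_b\frac{\mu_{ab}}{b}=\frac1a\quad\text{for }a\in A\setminus\{0\}.
\end{equation}
\end{prop}

\pr For $b=0$ we have $\nu\le\mu\le2\nu$ on $E_{ab}$ by (\ref{mult}). For $b\neq0$ we have $\mu=1$, and $\nu$ is bounded on $E_{ab}$. Indeed, if $z_j\in E_{ab}$ and $\nu(z_j)\to\infty$, then the locally bounded sequence $f(z_j+z)$ converges to $a+bz$, which contradicts (\ref{proper}). This proves the first assertion.

For a locally integrable function $\Phi$ put
$$I_k(\Phi)=-\frac1\pi\iint\overline\partial\chi(\zeta)\,\Phi(r_k\zeta),$$
the integral being taken with respect to area. If $\Phi$ is meromorphic with only simple poles, then by the Cauchy--Pompeiu formula
\begin{equation}\label{residues}
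I_k(\Phi)=\frac1{r_k}\sum_z\chi(z/r_k)\operatorname{Res}_z\Phi.
\end{equation}
Call $\Phi$ {\it admissible} if it has the following two properties. First, $|\Phi|\le K(1+\sum|g'/g|)$, where $g$ runs through the functions $f-a$, $f'-b$ and $f''$. Second, $\Phi(r_k\zeta)$ tends to a constant $\Phi_+$ for $\re\zeta>0$ and to a constant $\Phi_-$ for $\re\zeta<0$.

For such $\Phi$, (\ref{PJ}) and Minkowski's inequality show that the functions $\Phi(r_k\zeta)$ are bounded in $L^{3/2}$ of the unit disc. By Vitali's theorem they converge in $L^1$. The integral of $-\frac1\pi\overline\partial\chi$ is $1$ over the right half-plane and $-1$ over the left one. Hence
\begin{equation}\label{jump}
\lim_{k\to\infty}I_k(\Phi)=\Phi_+-\Phi_-.
\end{equation}

Let $a\neq a'$ lie in $A$ and $b\neq b'$ in $B$. By (\ref{limits}), Lemma \ref{growth} (b) and (\ref{proper}) the following functions are admissible. The last column comes from (\ref{residues}).
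$$
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c|c}
\Phi&\Phi_+&\Phi_-&\lim I_k(\Phi)\\ \hline
\dfrac{f'}{f-a}&1&\varepsilon_a&\sum_b\mu_{ab}\\
\dfrac{f''}{f'-b}&1&\varepsilon_b&\sum_a\nu_{ab}\\
\dfrac{(a-a')f'^2}{(f-a)(f-a')}&a-a'&0&\sum_b(\mu_{ab}-\mu_{a'b})\,b\\
\dfrac{(b-b')ff''}{(f'-b)(f'-b')}&b-b'&0&\sum_a(\nu_{ab}-\nu_{ab'})\,a
\end{array}
$$
With (\ref{jump}) this proves (\ref{rows}) and (\ref{columns}).

For (\ref{second}) we take
$$\Phi=\frac{(b-b')f^2f''}{(f'-b)(f'-b')},\qquad\lim_{k\to\infty} I_k(\Phi)=\sum_a(\nu_{ab}-\nu_{ab'})\,a^2.$$
This function is too large to be admissible, so we correct it. Let $\vartheta$ be a smooth function on $\C$ with $\vartheta(y)=1/y$ for $|y|\ge1$, and put $\vartheta_1=\partial\vartheta$ and $\vartheta_2=\overline\partial\vartheta$. For $N=f^2\vartheta(f')$ we have
$$f^2\vartheta_1(f')f''=\partial N-2f+2f\bigl(1-f'\vartheta(f')\bigr),\qquad\overline\partial N=f^2\vartheta_2(f')\overline{f''}.$$
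The functions $f(1-f'\vartheta(f'))$ and $\overline\partial N$ vanish where $|f'|>1$. So they are bounded by (\ref{proper}), and at $r_k\zeta$ they tend to $0$ in both half-planes. Further $I_k(f)=0$ by (\ref{residues}), and two integrations by parts give
$$I_k(\partial N)=-\frac1\pi\iint\partial\chi(\zeta)\,(\overline\partial N)(r_k\zeta)\to0.$$
Altogether $I_k(f^2\vartheta_1(f')f'')\to0$. So we may replace $\Phi$ by
$$\widetilde\Phi=(b-b')f^2f''\left(\frac1{(f'-b)(f'-b')}+\vartheta_1(f')\right).$$
For large $f'$ the bracket equals $(b+b')/f'^3+O(|f'|^{-4})$. Hence $\widetilde\Phi$ is admissible with $\widetilde\Phi_+=b^2-b'^2$ and $\widetilde\Phi_-=0$. This proves (\ref{second}).

Finally let $0\notin B$, so that $0\in A$. By (\ref{rows}) and (\ref{columns}) we have $\sum_{a,b}(\nu_{ab}-\mu_{ab})=\varepsilon$. At a point of $E$ the number $\nu-\mu=\nu-1$ is the order of $f''$. So
$$\varepsilon\le\lim_{k\to\infty} I_k(f'''/f'')=1-\varepsilon.$$
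For $a\in A\setminus\{0\}$, (I) shows that $|f'|$ is bounded below on $\{|f-a|<\eta\}$. So $\Phi=1/(f-a)$ is admissible, with $\Phi_+=0$ and $\Phi_-=-1/a$. Its residue on $E_{ab}$ is $1/b$, and (\ref{extra}) follows. $\square$

\section{Completing the proofs}\label{secend}

We continue to assume (T) and show that the relations of Proposition \ref{moments} are contradictory. Put $\delta=\delta_1+\delta_2$.

\begin{lemma}\label{ray}
We have $\delta\neq0$. Of the two sets $A$ and $B$, the one that contains $0$ lies on the ray $\{-t\delta:t\ge0\}$.
\end{lemma}

\pr We use only (\ref{rows}), (\ref{columns}) and the fact that $\mu_{ab}$ and $\nu_{ab}$ vanish simultaneously. These conditions are symmetric in $A$ and $B$, so we may assume $0\in B$ and $0\notin A$. For $b\in B\setminus\{0\}$ we then have the convex combination
\begin{equation}\label{convex}
b+\delta=\sum_{a,b'}\nu_{ab}\,\mu_{ab'}\,b'\in\conv B.
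\end{equation}

Suppose $\delta=0$, and choose an extreme point $b\neq0$ of $\conv B$. By (\ref{convex}), every $a$ with $\nu_{ab}>0$ satisfies $\mu_{ab}=1$, and hence $a=b-\delta_1$. So there is exactly one such $a$, and $\mu_{ab}=\nu_{ab}=1$. In both matrices all other entries in row $a$ and in column $b$ vanish. We can therefore delete $a$ from $A$ and $b$ from $B$ without affecting the remaining relations. Repeating this step, we arrive at $B=\{0\}$ and $A=\{a\}$ with $a\neq0$. Now (\ref{rows}) and (\ref{columns}) say that $0=a+\delta_1$ and $(1-\varepsilon)a=\delta_2$. So $\delta=-\varepsilon a\neq0$, a contradiction.

Let $\ell:\C\to\mathbb R$ be real-linear with $\ell(\delta)>0$. By (\ref{convex}) the maximum of $\ell$ on $B$ is attained only at $0$. So every $b\in B\setminus\{0\}$ satisfies $\ell(b)<0$ for all such $\ell$. This means that $b$ is a negative multiple of $\delta$. $\square$

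\medskip
Multiplying $f$ by a constant, we may assume that $\delta$ is real and negative.

\begin{lemma}\label{zeroinB}
The case $0\in B$ is impossible.
\end{lemma}

\pr By Lemma \ref{ray} we have $B\subset[0,b_+]$, where $b_+=\max B>0$. By (\ref{rows}) also $A+\delta_1\subset[0,b_+]$. So the differences of elements of $A$ are real, and $\diam A\le b_+$.

By (\ref{columns}) we have $\varepsilon\le1$. If $\varepsilon=1$, then all $\nu_{a0}$ and $\mu_{a0}$ vanish, and (\ref{convex}) fails for the smallest positive element of $B$. So $\varepsilon<1$.

Put $s_a=\nu_{ab_+}-\nu_{a0}$. By (\ref{columns}) and (\ref{second}),
$$\sum_as_a=\varepsilon,\qquad\sum_as_aa=b_+,\qquad\sum_as_aa^2=b_+^2.$$
It follows that
\begin{align*}
(1-\varepsilon)b_+^2&=-\frac12\sum_{a,a'}s_as_{a'}(a-a')^2\\
&\le\sum_{a,a'}\nu_{ab_+}\nu_{a'0}(a-a')^2-\frac12\sum_{a,a'}\nu_{ab_+}\nu_{a'b_+}(a-a')^2\\
&\le(1-\varepsilon)(\diam A)^2.
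\end{align*}
So equality holds throughout. Hence $\diam A=b_+$, and only one of the numbers $\nu_{ab_+}$ is nonzero. The first fact shows that $a_+=b_+-\delta_1$ belongs to $A$, and then $\mu_{a_+b_+}=1$ by (\ref{rows}). The second fact now gives $\nu_{a_+b_+}=1$, and so $a_+=b_++\delta_2$ by (\ref{columns}). Thus $\delta=0$, a contradiction. $\square$

\begin{lemma}\label{zeroinA}
The case $0\in A$ is impossible.
\end{lemma}

\pr Now $A\subset[0,a_+]$, where $a_+=\max A>0$, and $B+\delta_2\subset[0,a_+]$. So all $b\in B$ have the imaginary part $-\im\delta_2=\im\delta_1$. For $a=0$ the relations (\ref{rows}) read
\begin{equation}\label{atzero}
\sum_b\mu_{0b}=1-\varepsilon,\qquad\sum_b\mu_{0b}\,b=\delta_1.
\end{equation}
Hence $\varepsilon\im\delta_1=0$, and $B$, $\delta_1$, $\delta_2$ are real. Put $b_-=\min B$, $b_+=\max B$ and $t=-\delta_2$. Then
$$(1-\varepsilon)b_-\le\delta_1<t\le b_-.$$
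The three inequalities come from (\ref{atzero}), from $\delta<0$ and from $B+\delta_2\subset[0,a_+]$. They show that $b_->0$. Since $\varepsilon\le\frac12$, we also get
\begin{equation}\label{lower}
\delta_1\ge\frac{b_-}2\ge\frac t2>0.
\end{equation}

For $b\in B$ the weights $\nu_{ab}$ form a probability distribution on $A$ with mean $b-t$. By (\ref{second}) its variance is $W(b)=2tb+\delta_3-t^2$. As $W(b_-)\ge0$, we have $W(b_+)\ge2t(b_+-b_-)$. On the other hand $a^2\le a_+a$ on $A$, and $a_++\delta_1\le b_+$ by (\ref{rows}). With (\ref{lower}) this gives
$$W(b_+)\le(b_+-t)(a_+-b_++t)\le b_+(t-\delta_1)\le\frac{tb_+}2.$$
Comparing the two estimates, we obtain $b_+\le\frac43b_-$.

By (\ref{extra}) the number $a_+$ is a weighted harmonic mean of the positive numbers $b\in B$. So $a_+\ge b_-$, and
$$\delta_1\le b_+-a_+\le b_+-b_-\le\frac{b_-}3.$$
This contradicts (\ref{lower}). $\square$

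\medskip\noindent
{\it Proof of Theorem \ref{twosets}.} By Lemma \ref{symmetric} and Theorem \ref{normal} we may assume that $f^\#$ is bounded. Lemmas \ref{zeroinB} and \ref{zeroinA} exclude (T), and Theorem \ref{periodic} gives the assertion. $\square$

\medskip\noindent
{\it Proof of Theorem \ref{main}.} By Theorem \ref{twosets} it remains to decide which functions of the form (\ref{form}) share $S$ with their derivative.

First let $f=C\e^{\lambda z}+c$. Then $f'=\alpha(f)$ with $\alpha(x)=\lambda(x-c)$, and $f$ takes every value except $c$. So $S$ is shared if and only if $\alpha(S\setminus\{c\})=S\setminus\{0\}$. Counting elements and using $\alpha(c)=0$, we see that this is equivalent to $\alpha(S)=S$. An affine map that permutes $S$ fixes $\sigma$. This gives (i), and the sharing is clearly CM.

Now let $C_1C_2\neq0$. Then $(f,f')$ maps $\C$ onto the conic
$$y^2=\lambda^2\bigl((x-c)^2-4C_1C_2\bigr),$$
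which is invariant under $y\mapsto-y$ and under $x\mapsto2c-x$. If $S$ is shared, it follows that $S=-S=2c-S$, and hence $c=0$. Assuming $S=-S$ and $c=0$, the set $S$ is shared if and only if the affine map $w\mapsto\lambda^2(w-4C_1C_2)$ permutes $S^2$. Such a map fixes $\tau$, which gives (ii). If $0\notin S$, then $\prod_{w\in S^2}(f'^2-w)$ is a constant multiple of $\prod_{w\in S^2}(f^2-w)$, so the sharing is CM. If $0\in S$, the multiplicities differ at the zeros of $f'$. $\square$

\medskip\noindent
{\it Proof of Proposition \ref{poly}.} Clearly $d\ge2$. Lemma \ref{aux} and (\ref{mult}) remain valid, with $A=B=S$. We have $\sum_E\mu=nd$ and $\sum_E\nu=n(d-1)$. So $S$ is not shared CM, and $0\in S$ by (\ref{mult}). Hence all critical points of $f$ lie in $E$, which gives
$$|E|=(n-1)d+1\qquad\text{and}\qquad\sum_E(\nu-1)=d-1-n.$$
In particular $d\ge n+1$.

The function $\Theta$ is a polynomial of degree $n-1$. By (\ref{mult}) and (\ref{theta}) it takes at most $n^2$ values at the points of $E$ with $\nu=1$. Therefore $(n-1)d+1\le n^2(n-1)+d-1-n$, that is,
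$$(n-2)d\le(n-2)(n^2+n+1).$$
This proves the bound for $n\ge3$.

Let $S=\{0,b\}$. Then $\Theta$ is linear and equals $\pm\nu/\mu$ on $E$. Written as a polynomial in the variable $\Theta$, the function $f/b$ has only real zeros and only real $1$-points, so it is a real polynomial. If a real polynomial has only real zeros, then every multiple zero of its derivative is one of them. Applying this to $f/b$ and to $f/b-1$, we see that $f'$ has $d-1$ simple zeros. At each of them $\Theta=\pm\frac12$, so $d=3$. The two critical values of $f$ are distinct, hence equal to $0$ and $b$. Thus $f=bw^2(3+2w)$ with $w=\beta(z-z_0)$. The simple points of $f$ over $S$ are $w=-\frac32$ and $w=\frac12$, and at both of them $f'=\frac92\beta b$. So $S$ is shared if and only if $\beta=\frac29$. $\square$

\end{document}
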